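# A short proof that proper Hamiltonian actions are von Neumann

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Ortega's theorem [O02] that a proper, weakly Hamiltonian action on a Poisson manifold induces a von Neumann pair. The argument dispenses with the extension property and with Howe pairs, and it uses properness only to average one bump function. We also treat the two companion theorems on coisotropic orbits, without symplectic normal forms or reconstruction equations. One of them holds with two fewer hypotheses. The other is false as stated, and we determine exactly when its conclusion holds.

# Contents

1. Introduction
2. Preliminaries and conventions
3. Hamiltonian groups with separated orbits
4. Von Neumann pairs from Lie group actions
5. Appendix: proof of Theorem 2.1

# 1 Introduction

A dual pair in the sense of Lie and Weinstein [W83] consists of two Poisson submersions, defined on one symplectic manifold, whose fibers are symplectically orthogonal. The standard example is formed by the orbit projection and the momentum map of a free and proper action. To cover actions that are not free or have no momentum map, Ortega [O02] attached to each group $A$ of Poisson diffeomorphisms a ***polar distribution*** $A'$, spanned by the Hamiltonian vector fields of the invariant functions. The diagram

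$$M/A\longleftarrow M\longrightarrow M/A'$$

is a dual pair in his sense when taking the polar a second time gives back the orbits of $A$. The group is then called ***von Neumann***. This condition is applied to orbit reduction in [O02b], and Chapter 11 of [OR04] gives a general account of dual pairs.

The main theorem of [O02], Theorem 7.2, says that *a proper canonical action on a Poisson manifold is von Neumann whenever it is weakly or strongly Hamiltonian*. The only proof we know is the original one. It quotes two facts about proper actions: invariant functions separate the orbits, and locally defined invariant functions can be extended. Separation yields one inclusion between orbits. Extension yields the other, by way of a change of generating family and a result on Howe pairs (Remark 3.2 and Propositions 5.2, 6.2 and 7.1 of [O02]).

Our simplification is that **separation yields both inclusions**. If a function commutes with the global invariants, its flow stays inside the orbits, so it commutes with the local invariants too. Nothing has to be extended. We keep from [O02] the argument for the first inclusion and the observation that $A$ commutes with its polar flows (Propositions 6.2(ii) and 3.8). Together with a criterion of Hermann, that observation shows at once that both polars are integrable. Integrability of the second polar is part of the definition of a von Neumann group, but the original proof does not check it.

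Theorems 7.6 and 7.9 of [O02] assert the weakly Hamiltonian property for certain actions with coisotropic orbits. Their proofs cut off a local Hamiltonian and then study it in a symplectic normal form, using reconstruction equations. We keep the cutoff and replace the rest by the Leibniz rule. This proves Theorem 7.9 in a stronger form. Theorem 7.6 cannot be proved as stated, since a three–torus acting on a four–torus contradicts it. We prove a necessary and sufficient condition in its place. All statements attributed to [O02] refer to its arXiv text, which we have not compared with the journal version or with [OR04].

Section 2 fixes the definitions. Section 3 contains the central argument, and Section 4.1 deduces the main theorem from it. The rest of Section 4 deals with the companion results and is not needed for the main theorem. The appendix derives Hermann's criterion from the Stefan–Sussmann theorem.

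# 2 Preliminaries and conventions

## 2.1 Distributions

Let $\mathcal D$ be a family of smooth vector fields whose open domains cover a manifold $M$. We write $D$ for their pointwise span and $G_{\mathcal D}$ for the pseudogroup generated by their flows. The distribution $D$ is ***integrable*** if each point lies in a maximal connected immersed submanifold, called a ***leaf***, whose tangent spaces are given by $D$.

We use the following classical criterion, due to Hermann [He62] (see [La17] for its history).

**Theorem 2.1** *Suppose that $\mathcal D$ is closed under Lie brackets and that $\dim D$ is constant along every integral curve of every member of $\mathcal D$. Then $D$ is integrable. Its leaves are the $G_{\mathcal D}$–orbits, and they are initial submanifolds.*

Some theorem of this kind is unavoidable: for the trivial group, the main theorem already asserts that a Poisson manifold has a symplectic foliation.

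## 2.2 Polars and Hamiltonian groups

Let $(M,\{\cdot,\cdot\})$ be a Poisson manifold, with the convention $X_h[f]=\{f,h\}$. Let $A$ be a group or pseudogroup of Poisson diffeomorphisms. A ***local invariant*** of $A$ is a smooth function that is defined on an open union of $A$–orbits and is constant on each of them. The invariants defined on all of $M$ form the algebra $C^\infty(M)^A$. We set

$$\mathcal A':=\{X_f\mid f\text{ a local invariant of }A\},\qquad \mathcal A'':=\{X_h\mid h\text{ a local invariant of }G_{\mathcal A'}\}.$$

These families span the ***polar*** $A'$ and the ***double polar*** $A''$. Both families are closed under Lie brackets, because the Poisson bracket of two local invariants is a local invariant.

**Definition 2.2** ([O02, Definitions 2.6 and 3.9]) *Let $A$ be a group of Poisson diffeomorphisms of $M$.*

**(i)** *$A$ is **von Neumann** if $A'$ and $A''$ are integrable and the leaves of $A''$ are the $A$–orbits. In this case $M/A\leftarrow M\to M/A'$ is called a **dual pair**.*

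**(ii)** *$A$ is **weakly Hamiltonian** if any two points of an $A$–orbit are joined by a finite chain of integral curves of vector fields $X_h$, where each $h\in C^\infty(M)$ commutes with $C^\infty(M)^A$.*

The ***strongly Hamiltonian*** condition requires each element of $A$ to be a composition of flows of such vector fields. It implies the weak condition, so it needs no separate treatment.

# 3 Hamiltonian groups with separated orbits

**Theorem 3.1** *Let $A$ be a group of Poisson diffeomorphisms of $M$ whose orbits are separated by $C^\infty(M)^A$. Then $A'$ and $A''$ are integrable. If $A$ is also weakly Hamiltonian, it is von Neumann.*

**Proof.** For a smooth function $h$ on an open subset of $M$, each of the following statements implies the next:

**(a)** $h$ commutes with $C^\infty(M)^A$;

**(b)** every integral curve of $X_h$ lies in a single $A$–orbit;

**(c)** $h$ commutes with every local invariant of $A$.

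Indeed, under (a) all global invariants are constant along the curve, and they separate the orbits. Under (b) a local invariant $f$ is constant along any such curve that meets its domain, so $\{f,h\}=0$.

*The orbits.* A local invariant of $G_{\mathcal A'}$ is constant along the flow of $X_f$ for each $f\in C^\infty(M)^A$. It therefore satisfies (a), and (b) gives

$$G_{\mathcal A''}\cdot m\subset A\cdot m\qquad\text{for all } m\in M. \tag{3.1}$$

Conversely, if $h\in C^\infty(M)$ satisfies (a), then (c) says that $h$ is an invariant of $G_{\mathcal A'}$, so $X_h\in\mathcal A''$. Hence (3.1) is an equality when $A$ is weakly Hamiltonian.

*Integrability.* A member of $\mathcal A'$ is an $A$–invariant vector field, so its flow $F_t$ has an $A$–invariant domain and commutes with every $a\in A$. Thus $F_t$ maps $A$–orbits onto $A$–orbits, and $a$ maps $G_{\mathcal A'}$–orbits onto $G_{\mathcal A'}$–orbits. Each therefore carries the corresponding local invariants to local invariants. Since these maps are Poisson, $F_t$ preserves $A'$ and $a$ preserves $A''$.

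It follows that $\dim A'$ is constant along the integral curves of $\mathcal A'$. Also, $\dim A''$ is constant on $A$–orbits and hence, by (3.1), along the integral curves of $\mathcal A''$. By Theorem 2.1 both distributions are integrable, and the leaves of $A''$ are the sets $G_{\mathcal A''}\cdot m$. ∎

# 4 Von Neumann pairs from Lie group actions

Let $G$ be a Lie group with Lie algebra $\mathfrak g$ that acts canonically on $M$, that is, by Poisson diffeomorphisms. We write $A_G$ for the resulting group of transformations, $\xi_M$ for the generator of $\xi\in\mathfrak g$, and $\mathfrak g\cdot m$ for the tangent space to the orbit at $m$.

## 4.1 Proper actions

If the action is proper and $C,L\subset M$ are compact, then $\{g\mid g\cdot L\cap C\neq\emptyset\}$ is compact and $G\cdot C$ is closed. The next lemma is the usual averaging argument (compare [P61]).

**Lemma 4.1** *Suppose that the action is proper. Let $U$ be an invariant open set and $m\in U$. There are a compact set $C\subset U$ and a function $\chi\in C^\infty(M)^G$ that equals $1$ near $m$ and vanishes outside $G\cdot C$.*

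**Proof.** Take a smooth function $\rho\geq0$ with compact support $C\subset U$ and $\rho(m)>0$. Using a right invariant Haar measure, put

$$\bar\rho(x):=\int_G\rho(g\cdot x)\,dg.$$

For $x$ in a compact set, the integrand vanishes outside a fixed compact subset of $G$, so $\bar\rho$ is smooth. It is invariant, positive at $m$, and zero outside $G\cdot C$. Compose it with a smooth function $\mathbb R\to\mathbb R$ that vanishes at $0$ and equals $1$ near $\bar\rho(m)$. ∎

**Theorem 4.2** ([O02, Theorem 7.2]) *Let $G$ act properly and canonically on a Poisson manifold $M$. If $A_G$ is weakly or strongly Hamiltonian, then it is von Neumann, and $M/A_G\leftarrow M\to M/A_G'$ is a dual pair.*

**Proof.** If $m\notin G\cdot x$, Lemma 4.1 with $U=M\setminus G\cdot x$ gives an invariant function equal to $1$ at $m$ and to $0$ at $x$. Hence Theorem 3.1 applies. ∎

## 4.2 Coisotropic orbits

In this subsection and the next, $(M,\omega)$ is symplectic, $\mathbf i_{X_h}\omega=\mathbf dh$, and $G$ is connected and acts properly. Both properties in Definition 2.2 can then be checked on each component of $M$, so we take $M$ connected. We use the ordinary tube theorem [P61]: each orbit $G\cdot m\cong G/G_m$ of a proper action is a deformation retract of an invariant open neighborhood, which we call a ***tube***.

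The one–forms $\alpha_\xi:=\mathbf i_{\xi_M}\omega$ are closed. They define a homomorphism

$$P:\pi_1(G)\longrightarrow\mathfrak g^*,\qquad \langle P[\ell],\xi\rangle:=\int_{\ell\cdot m}\alpha_\xi .$$

It does not depend on $m$, because the loops $\ell\cdot m$ for different $m$ are freely homotopic. Let $\Gamma$ be its image.

Groups of periods and circle valued Hamiltonians are standard tools for actions without a momentum map [CDM88, McD88]; see [HK26] for a recent account. The relation between coisotropic orbits and commuting invariant functions goes back to [GS84].

**Theorem 4.3** *If all $G$–orbits are coisotropic and $\Gamma$ is discrete, then $A_G$ is weakly Hamiltonian and von Neumann.*

**Proof.** A discrete subgroup of $\mathfrak g^*$ is generated by part of a basis. Hence $\mathfrak g$ has a basis of vectors $\xi$ with $\langle\Gamma,\xi\rangle\subset\mathbb Z$. Fix such a $\xi$, a point $m$, and a tube $U$ around $G\cdot m$.

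Let $N$ be the number of components of the compact group $G_m$. The exact sequence $\pi_1(G)\to\pi_1(G/G_m)\to\pi_0(G_m)$ shows that the $N$th power of any element of $\pi_1(U)$ comes from $\pi_1(G)$. Thus $N\alpha_\xi$ has integer periods on $U$, and $N\alpha_\xi=\mathbf d\theta$ for a smooth map $\theta:U\to\mathbb R/\mathbb Z$.

Choose $u\in C^\infty(\mathbb R/\mathbb Z)$ with $u'=1/N$ near $\theta(m)$, and take $\chi$ from Lemma 4.1. The function $h:=\chi\,u(\theta)$ extends smoothly by zero to $M$, and on $U$

$$X_h=N\chi\,u'(\theta)\,\xi_M+u(\theta)\,X_\chi .$$

Since $\chi$ is invariant, $X_\chi(x)\in(\mathfrak g\cdot x)^\omega\subset\mathfrak g\cdot x$ for every $x$. So $X_h$ is tangent to the orbits, and $h$ commutes with $C^\infty(M)^G$. Moreover, $X_h=\xi_M$ near $m$.

As $m$ was arbitrary, every compact arc of an integral curve of $\xi_M$ is a finite chain of integral curves of such fields $X_h$. The one–parameter subgroups of a basis generate $G$, so $A_G$ is weakly Hamiltonian. Theorem 4.2 finishes the proof. ∎

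**Remark 4.4** Theorem 7.9 of [O02] assumes that the orbits are coisotropic and that, for each $m$, the $\mathfrak g^*$–valued form on $G$ given by

$$\langle\gamma_m(g)\cdot T_eL_g\,\eta,\xi\rangle=-\omega(m)\big((\mathrm{Ad}_{g^{-1}}\xi)_M(m),\eta_M(m)\big)$$

is exact. Its $\xi$–component is the pullback of $-\alpha_\xi$ by $g\mapsto g\cdot m$, so exactness means $\Gamma=0$. That theorem is therefore a special case of Theorem 4.3. Its two further hypotheses, that a certain subalgebra $\mathfrak k_m$ be Abelian and have an invariant complement, are unnecessary. ♦

## 4.3 Compact connected groups

Let $G$ be compact and connected. Theorem 7.6 of [O02] assumes that the Lie algebra of a maximal torus has a basis $\xi_1,\dots,\xi_k$ for which the tori $T(\xi_i):=\overline{\exp\mathbb R\xi_i}$ have coisotropic orbits. It concludes that $A_G$ is weakly Hamiltonian and von Neumann.

The following example refutes this. It uses the symplectic manifold of Montaldi and Tokieda [O02, Example 7.8], with a different group.

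**Example 4.5 Coisotropic tori do not suffice.** Let

$$M=(\mathbb R/\mathbb Z)^4,\qquad\omega=\mathbf dx_1\wedge\mathbf dy_1+\sqrt2\,\mathbf dx_2\wedge\mathbf dy_2,$$

and let the three–torus $G=\{y_1+y_2=0\}$ act by translations. Its orbits are hypersurfaces, hence coisotropic. The vectors $\xi$ with $T(\xi)=G$ are dense in $\mathfrak g$, so they contain a basis, and the hypothesis above holds.

The local invariants of $A_G$ are the functions of $y_1+y_2$. Hence $A_G'$ is spanned by $\partial_{x_1}+\frac1{\sqrt2}\partial_{x_2}$, and each of its leaves is dense in a two–torus on which $y_1$ and $y_2$ are constant. The local invariants of these leaves are therefore the functions of $(y_1,y_2)$, which gives

$$A_G''=\operatorname{span}\{\partial_{x_1},\partial_{x_2}\}.$$

The leaves of $A_G''$ have dimension two and the orbits have dimension three. So $A_G$ is not von Neumann and, by Theorem 4.2, not weakly Hamiltonian.

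The step that fails is in Lemma 7.7 of [O02]. The pullback of $\alpha_\xi$ to an integral curve of $\xi_M$ is zero, but its pullback to the closure of that curve need not be. ♦

For nontrivial $G$, the hypothesis of that theorem makes all $G$–orbits coisotropic, since a subspace containing a coisotropic subspace is coisotropic. We settle the question under this weaker assumption.

Let $Z$ be the identity component of the center of $G$, with Lie algebra $\mathfrak z$. For $\zeta\in\mathfrak z$ and $\xi\in\mathfrak g$ we have $\mathbf d(\alpha_\xi(\zeta_M))=\mathcal L_{\zeta_M}\alpha_\xi=0$. Thus $\omega(\xi_M,\zeta_M)$ is constant on $M$, as is well known for tori [Be02, DP07]. Define

$$\sigma:\mathfrak z\to\mathfrak g^*,\qquad\langle\sigma(\zeta),\xi\rangle:=\omega(\xi_M,\zeta_M),\qquad K:=\exp(\ker\sigma)\subset Z.$$

In Example 4.5, $K$ is an irrational line in a two–torus.

**Theorem 4.6** *Let a compact connected Lie group $G$ act canonically on a connected symplectic manifold, with all orbits coisotropic. The following are equivalent:*

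**(i)** *$K$ is closed;*

**(ii)** *$A_G$ is weakly Hamiltonian;*

**(iii)** *$A_G$ is von Neumann.*

**Proof.** **(i) ⇒ (ii)** Let $\Lambda$ be the kernel of $\exp:\mathfrak z\to Z$. For $\lambda\in\Lambda$, the map $P$ sends the loop $t\mapsto\exp t\lambda$ to $\sigma(\lambda)$. These loops form a subgroup of finite index in $\pi_1(G)$, because the compact semisimple group $G/Z$ has finite fundamental group. Hence $\Gamma\subset\frac1n\sigma(\Lambda)$ for some $n\geq1$.

If $K$ is closed, the image of $\Lambda$ in $\mathfrak z/\ker\sigma$ lies in the integer lattice of the torus $Z/K$. Then $\sigma(\Lambda)$ and $\Gamma$ are discrete, and Theorem 4.3 applies.

**(ii) ⇒ (iii)** This is Theorem 4.2.

**(iii) ⇒ (i)** Let $\zeta\in\ker\sigma$. The form $\alpha_\zeta$ pulls back to zero on every orbit. On a tube it therefore has a primitive, and this primitive is invariant. So $\zeta_M$ agrees locally with members of $\mathcal A_G'$, and every local invariant $h$ of $G_{\mathcal A'_G}$ is constant on $K$–orbits. By continuity,

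$$\omega(X_h,\eta_M)=\mathbf dh(\eta_M)=0$$

for every $\eta$ in the Lie algebra of the torus $\overline K\subset Z$. By (iii) the vectors $X_h(m)$ span $\mathfrak g\cdot m$, so $\sigma(\eta)=0$. Hence $\overline K=K$. ∎

## 4.4 Completeness and symplectic leaves

Lemma 4.1 also replaces the remaining use of the reconstruction equations in [O02], in its Proposition 7.10. For a group $A$ of Poisson diffeomorphisms, the ***symplectic leaves*** of $M/A$ are defined as the sets accessible by the projected flows of $\mathcal A'$.

**Proposition 4.7** *Let $G$ act properly and canonically on a Poisson manifold $M$. The leaves of $A_G'$ are the orbits of a group $B$ of Poisson diffeomorphisms. If $A_G$ is von Neumann, the symplectic leaves of $M/A_G$ and of $M/B$ have the same preimages in $M$, and so they are in bijection.*

**Proof.** Consider the fields $X_k$, where $k\in C^\infty(M)^G$ vanishes outside $G\cdot C$ for some compact set $C$. The integral curves of such a field through $C$ exist for a uniform time. By invariance the same holds for all its integral curves, so $X_k$ is complete. These fields are closed under brackets. They span $A_G'$, since a local invariant $f$ agrees near $m$ with $\chi f$. As $\dim A_G'$ is constant on its leaves, Theorem 2.1 shows that the group $B$ generated by their flows has those leaves as its orbits.

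The preimages of the symplectic leaves of $M/A_G$ are the classes of the equivalence relation generated by the $A_G$–orbits and the leaves of $A_G'$. These classes are the orbits of the group generated by $A_G$ and $B$. If $A_G$ is von Neumann, the leaves of $B'=A_G''$ are the $A_G$–orbits, so the same description holds for $M/B$. ∎

The second paragraph applies to any two groups in duality, which gives the leaf correspondence of [O02, Theorem 4.5].

# 5 Appendix: proof of Theorem 2.1

The Stefan–Sussmann theorem [St74, Su73] gives the conclusion of Theorem 2.1 whenever the flows of the members of $\mathcal D$ preserve $D$. We recall the standard verification of this condition.

Let $X\in\mathcal D$ have flow $F_t$, and let $m$ lie in its domain. Choose $Y_1,\dots,Y_r\in\mathcal D$ whose values at $m$ form a basis of $D(m)$. For small $t$ their values at $F_t(m)$ remain independent, so by the dimension hypothesis they form a basis of $D(F_t(m))$. Along the curve we can thus write $[X,Y_i]=\sum_jc_{ij}(t)Y_j$ with smooth coefficients. The vectors $v_i(t):=(T_mF_t)^{-1}Y_i(F_t(m))$ satisfy

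$$\dot v_i=\sum_jc_{ij}(t)\,v_j .$$

Modulo $D(m)$ this linear system has zero initial data, so $v_i(t)\in D(m)$. Hence $T_mF_t(D(m))=D(F_t(m))$ for small $t$. Applying this at each point of the curve shows that $t\mapsto(T_mF_t)^{-1}D(F_t(m))$ is locally constant, and therefore constant. ∎
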